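# Long Drops Hanging from a Faucet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equilibrium shapes of a hanging drop are counted. We determine the amplitude and the phase with which a drop of large bottom pressure $P$ approaches the singular solution of Concus and Finn. The volume oscillates about a limit $V_*$ as $KP^{-1}\cos(3\pi P^2/16-\psi)$. The number of equilibrium shapes of volume $V$ is infinite if and only if $V=V_*$, and it diverges like $(3K^2/16)(V-V_*)^{-2}$. The coefficient tends to $\pi/2$ for a thin faucet. To leading order, a long drop has $3P^2/32$ necks and $3P^2/16$ unstable modes.

## §1. Introduction

The shape of a hanging drop is a classical subject, and profiles with several necks already appear in Kelvin's lectures. Fuchikami, Ishioka and Kiyono [1] computed such shapes as the first step of their simulation of a dripping faucet. They found numerically that one volume generally admits many equilibria, all unstable except the shortest. For the faucet radius $0.5$ they also noticed that the number of necks seems unlimited near the volume $1.5$. They did not determine how many shapes there are, or how unstable they are.

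Stability was studied by Padday and Pitt [2] and by Wente [3], and a numerical classification by necks and bulges is given in [4]. The theory of long drops is due mainly to Concus and Finn. They constructed a singular solution of infinite length [5], estimated long drops by comparison with Delaunay surfaces, and related their limit to that solution [6, 7]. Bidaut-Véron [8] proved that the singular solution is a global graph, and Nickolov [9] proved its uniqueness. Riera and Risler [10, 11] treated the equation as a perturbation of an integrable system.

These works describe the limit. To our knowledge they give neither the amplitude nor the phase of the approach to it, and both are needed to count equilibria. The phase is delicate, because about $P^2$ oscillations must be followed with a total error tending to zero.

In this paper we obtain both in closed form. We use the scaling of [10, 11], Kenmotsu's complex form of the profile equation [12], and the classical idea of an adiabatic invariant. A reflection symmetry cancels the errors that would otherwise accumulate in the phase. The resulting oscillation about a singular solution resembles the one found by Joseph and Lundgren [13] for semilinear equations.

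In §2 we define the equilibrium states. In §3 we derive the connection formula, and §4 gives its consequences. Appendix A contains the stability analysis, and Appendix B the estimates for a single oscillation.

## §2. Equilibrium States

As in [1], gravity, density and surface tension are set to 1. The coordinate $z$ points downward and equals the pressure. Let $r$ be the radius, $s$ the arc length from the bottom, and $\theta$ the angle of the profile from the vertical. Then

$$
r'=\sin\theta,\qquad z'=-\cos\theta,\qquad \theta'=\frac{\cos\theta}{r}-z, \tag{2.1}
$$

with $(r,z,\theta)=(0,P,\pi/2)$ at $s=0$ and $P>0$. The solution is unique and analytic in $(s,P)$ [3, 7]. Differentiation verifies the force balance

$$
V\equiv\int_0^s\pi r^2\cos\theta\,ds=2\pi r\cos\theta-\pi zr^2 . \tag{2.2}
$$

While $z\ge0$, eq. (2.2) gives $\cos\theta\ge V/2\pi r>0$. Since $V$ increases and $r\le s$, the pressure eventually becomes negative. From then on $\theta'\ge -z>0$, until $\theta$ returns to $\pi/2$ at a finite length $s_1(P)$. This crossing is transversal, so $s_1$ is analytic. We have $\cos\theta>0$ for $0<s<s_1$.

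### 2.1 Drops hanging from a faucet and from a plane

An equilibrium on a faucet of radius $a$ is a pair $(P,\ell)$ with $0<\ell\le s_1(P)$ and $r(\ell)=a$. Thus every horizontal section of the drop is a disk, as in [1]. An equilibrium on a fully wetted ceiling is the profile with $\ell=s_1(P)$. In either case $\mathcal N(V)$ denotes the number of equilibria of volume $V>0$. A *neck* is a local minimum of $r$ with $s>0$.

### 2.2 The singular solution

We use two known facts.

1. Exactly one solution of (2.1) extends to $z=+\infty$. It satisfies $zr=1+O(z^{-4})$ and $\theta=z^{-2}+O(z^{-4})$ [5, 9, 11].
2. This solution is a smooth graph $z(r)$ over $0<r<\infty$, so that $\sin\theta>0$ on it [8].

By the argument above, it reaches $\theta=\pi/2$ transversally for the first time at some radius $a_*$. **We assume $0<a<a_*$.** We write $V_*$ for the volume (2.2) of the singular solution at $r=a$ for the faucet, and at $r=a_*$ for the ceiling.

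## §3. Adiabatic Description of a Long Drop

Throughout, $C$ and the constants in $O(\cdot)$ and $\asymp$ do not depend on $P$ or on the index of a neck.

### 3.1 Equations and invariants

Where $z>0$, put

$$
w=zre^{i\theta}-1,\qquad t=z^2/2,\qquad d\sigma=z\,ds,\qquad c=\cos\theta .
$$

Equation (2.1) gives $(re^{i\theta})'=i(1-zre^{i\theta})$, whence

$$
\frac{dw}{d\sigma}=-iw-\frac{c\,(1+w)}{2t},\qquad \frac{dt}{d\sigma}=-c,\qquad V=\frac{\pi(1-|w|^2)}{z}. \tag{3.1}
$$

In particular $|w|<1$ for $s>0$. Write $w=-ke^{-i\phi}$, with $k=1$ and $\phi=0$ at the bottom. Then

$$
c=c(k,\phi)=\frac{1-k\cos\phi}{D},\qquad \sin\theta=\frac{k\sin\phi}{D},\qquad D=|1-ke^{i\phi}| .
$$

As long as $kt$ is large, $\phi$ increases and

$$
\frac{dk}{d\phi}=\frac{(\cos\phi-k)\,q}{2t},\qquad \frac{dt}{d\phi}=-q,\qquad q=\frac{c}{1-c\sin\phi/(2kt)} . \tag{3.2}
$$

Necks occur at $\phi=2\pi n$, and bulges at odd multiples of $\pi$.

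Define

$$
L(k)=\int_0^\pi c\,d\phi,\qquad A(k)=k\int_0^\pi(k-\cos\phi)\,c\,d\phi,\qquad G(k)=\frac{\pi k^2}{A(k)} .
$$

From $c_k=-k\sin^2\phi/D^3$ and $c_\phi=k^2(k-\cos\phi)\sin\phi/D^3$ we get

$$
\partial_k[k(k-\cos\phi)c]=2kc-\partial_\phi(c\sin\phi).
$$

Therefore

$$
A'=2kL,\qquad LG+\frac{A}{2k}\,G'=\pi . \tag{3.3}
$$

The function $L$ is even and $L(0)=\pi$. Hence $G$ is positive on $[0,1]$, and even and analytic near $0$ with $G(0)=1$. At $k=1$ we have $c=\sin(\phi/2)$, so $A(1)=8/3$.

Our two basic quantities are

$$
X=\pi t/A(k),\qquad Y=k^2X=t\,G(k).
$$

At the bottom both are equal to

$$
\Phi\equiv\frac{3\pi}{16}P^2 .
$$

The next lemma says that $X$ and $Y+\phi$ are almost conserved. Start (3.2) from $(k,t)$ at $\phi=0$, label the values at $\phi=\pm\pi$ by $\pm$, and put

$$
g_\pm=\log(X_\pm/X),\qquad h_\pm=Y_\pm-Y\pm\pi,\qquad \mu=\frac1{kt},\qquad \Lambda=\frac1{1-k}.
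$$

**Lemma 1.** *Let $0<k\le1$ and let $\mu$ be sufficiently small.*

*(i) For each sign with $k_\pm\le1$,*

$$|g_\pm|\le C(\mu^2+t^{-3/2}),\qquad |h_\pm|\le C(\mu+t^{-1/2}).$$

*(ii) If $\Lambda\le t/2$, then $k_\pm<1$ and*

$$|g_+-g_-|\le C\Lambda\mu^2/t,\qquad |h_+-h_-|\le C\Lambda\mu/t .$$

*In this case all four bounds remain true, with an extra factor $\Lambda^i$, after applying $k^it^j\partial_k^i\partial_t^j$ with $i+j\le2$.*

*(iii) For $k=1$, the quantities $k_+=1-4/(3t)+O(t^{-2})$ and $t_+-t$ are analytic in $1/t$ near $0$.*

The proof is in Appendix B. It also shows that $G'$ is bounded and $G''=O(\Lambda^{1/2})$.

### 3.2 The chain of necks

Let the subscript $n$ denote values at $\phi=2\pi n$, and let a dot denote $d/d\Phi$ at fixed $n$. Put

$$
\tau_n=\Phi-2\pi n,\qquad m_n=\Phi^{1/2}\tau_n^{-3/2},\qquad \eta=\Phi^{-1/7}.
$$

**Lemma 2.** *For large $\Phi$ and every $n\ge1$ with $\tau_n\ge\Phi^{3/7}$, the $n$-th neck exists, and*

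$$
\log(X_n/\Phi)=O(m_n^2+\tau_n^{-3/2}),\qquad Y_n=\tau_n+O(m_n+\tau_n^{-1/2}). \tag{3.4}
$$

*If $\tau_n\asymp\Phi^{3/7}$, then*

$$
\begin{gathered}
t_n=\tau_n+O(\eta),\qquad \dot t_n=1+O(\eta),\qquad \ddot t_n=O(\eta),\\
k_n=(t_n/\Phi)^{1/2}(1+O(\eta)),\qquad \dot k_n,\ \ddot k_n=O(\eta k_n).
\end{gathered} \tag{3.5}
$$

*Proof.* Each bulge can be reached from either adjacent neck. Let $B$ label the first bulge. Telescoping gives the exact relations

$$
\begin{aligned}
\log X_n&=\log X_B+\sum_{j=1}^{n-1}(g_+-g_-)_j-(g_-)_n,\\
Y_n&=Y_B+\pi-2\pi n+\sum_{j=1}^{n-1}(h_+-h_-)_j-(h_-)_n .
\end{aligned} \tag{3.6}
$$

Lemma 1(i) at the bottom gives $\log(X_B/\Phi)=O(\Phi^{-3/2})$ and $Y_B+\pi=\Phi+O(\Phi^{-1/2})$.

*Values.* Suppose inductively that, for $1\le j<n$,

$$
\tfrac12\le X_j/\Phi\le2,\qquad \tfrac12\le Y_j/\tau_j\le2,\qquad \Lambda_j\le\min(\Phi/j,\ t_j/2). \tag{3.7}
$$

Then $t_j\asymp\tau_j$ and $\mu_j\asymp m_j\le\eta$. During one more turn, $k$ changes by $O(1/t)$ and $t$ by $O(1)$. So the $n$-th neck exists, with $t_n\asymp\tau_n$ and $\mu_n\asymp m_n$.

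If $\tau_j\ge\Phi/2$, then $m_j\asymp1/\Phi$. Otherwise $\Lambda_j\le4\pi$. Splitting the sums accordingly, we obtain for $p=1,2$

$$
\sum_{j<n}\frac{\Lambda_jm_j^p}{\tau_j}\le C\Big(\frac{\log\Phi}{\Phi^p}+m_n^p\Big),\qquad
\sum_{j<n}\frac{\Lambda_j^2m_j^p}{\tau_j^2}\le C\Big(\frac1{\Phi^{p}}+\frac{m_n^p}{\tau_n}\Big). \tag{3.8}
$$

The first bound, Lemma 1 and (3.6) prove (3.4) at $n$. Only part (i) of Lemma 1 is needed at the $n$-th neck, and it applies because $k<1$ along the drop.

It follows that $k_n^2=\tau_n/\Phi+O(\tau_n^{-2}+\tau_n^{-1/2}\Phi^{-1})$. Hence, uniformly in $n$,

$$
1-k_n^2=(2\pi n/\Phi)(1+o(1)).
$$

This gives $\Lambda_n\le\Phi/n$. Moreover $(1-k_n)t_n$ tends to $8n/3>2$ for fixed $n$, and is always at least $C^{-1}\min(n,\tau_n)$. Thus (3.7) holds at $n$ for large $\Phi$, and the induction closes.

*Derivatives.* For $l=1,2$, let $M_l$ be the maximum over the admissible $n$ of

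$$
t_n|k_n^{(l)}|/k_n+|t_n^{(l)}|,
$$

and put $M_1^*=M_1$ and $M_2^*=M_2+M_1^2$. Take any error term of (3.6) at neck $j$. By Lemma 1(ii), the chain rule and $\Lambda_j\le t_j$, its $l$-th derivative is at most its bound in Lemma 1 times $C\Lambda_jM_l^*/\tau_j$.

By Lemma 1(iii), $(\log X_B)^{(l)}=O(\Phi^{-l})$ and $(Y_B-\Phi)^{(l)}=O(\Phi^{-1})$. Differentiating (3.6) and using the second bound in (3.8), we find

$$
\tau_n|(\log X_n)^{(l)}|\le C\Phi^{1-l}+C\eta M_l^*,\qquad |(Y_n-\Phi)^{(l)}|\le C\Phi^{-1}+C\eta M_l^* .
$$

Now use $k^2=Y/X$ and $t=Y/G(k)$. For $l=1$ we get $M_1\le C+C\eta M_1$, so $M_1=O(1)$ and $\dot Y_n=1+O(\eta)$. For $l=2$, the terms quadratic in first derivatives contribute $O(t_n^{-1/2})=O(\eta)$. So $M_2\le C\eta(1+M_2)$, and $M_2=O(\eta)$.

Finally, if $\tau_n\asymp\Phi^{3/7}$, then $t_nk_n^2=O(\eta)$, $G(k_n)=1+O(k_n^2)$ and $G'(k_n)=O(k_n)$. This yields (3.5). ∎

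### 3.3 The connection formula

For $|w|\le1/2$, eq. (3.1) becomes

$$
w_t=\Big(i+\frac1{2t}\Big)w+\frac1{2t}+F(w),\qquad F(w)=iw\Big(\frac1c-1\Big). \tag{3.9}
$$

Here $F$ is smooth and vanishes to third order at $0$. The singular solution is $w_*=i/(2t)+O(t^{-2})$. Fix $t_*\ge1$ with $|w_*|\le1/4$ for $t\ge t_*$.

The derivative $DF(w_*)=O(t^{-2})$ is integrable. So for each $\alpha\in\mathbb C$, the linearization of (3.9) about $w_*$ has a unique solution

$$
J_t\alpha=t^{1/2}e^{it}\big(\alpha+O(|\alpha|/t)\big).
$$

The map $J_t$ is real-linear, and $t^{-1/2}J_t$ and its inverse are bounded for $t\ge t_*$.

**Theorem 1.** *Let $\alpha=-\Phi^{-1/2}e^{-i\Phi}$. For large $P$, for $j=0,1,2$, and uniformly in $t_*\le t\le2\Phi^{3/7}$,*

$$
\partial_\Phi^j(w-w_*)=J_t\big[(-i)^j\alpha\big]+O(t^{1/2}P^{-9/7}). \tag{3.10}
$$

*In particular, in this range,*

$$
r(z;P)=r_*(z)-\sqrt{\frac8{3\pi}}\,\frac1P\Big[\cos\Big(\frac{3\pi P^2}{16}-\frac{z^2}2\Big)+O(z^{-2}+P^{-2/7})\Big].
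$$

*Proof.* Choose a neck with $\tau_n=3\Phi^{3/7}+O(1)$. There $1/t_n=O(\eta k_n)$, and (3.9) gives

$$
w_t=iw+O(\eta k_n),\qquad w_{tt}=-w+O(\eta k_n),\qquad w_{t\Phi}=iw_\Phi+O(\eta|w_\Phi|).
$$

Differentiate the identity $w(t_n(\Phi);\Phi)=-k_n(\Phi)$ twice and use (3.5). We obtain $w_\Phi=-iw+O(\eta k_n)$ and $w_{\Phi\Phi}=-w+O(\eta k_n)$.

Put $d_j=\partial_\Phi^j(w-w_*)=J_t\gamma_j(t)$. Since $w_*(t_n)=O(\eta k_n)$ and $e^{-it_n}=e^{-i\Phi}+O(\eta)$,

$$
\gamma_j(t_n)=(-i)^j\alpha+O(\eta|\alpha|).
$$

Each $d_j$ solves the linearized equation with a remainder bounded by $C(t^{-1}+d)d^2$, where $d=|d_0|+|d_1|+|d_2|$. As long as all $|\gamma_j|\le2|\alpha|$, it follows that

$$
|\partial_t\gamma_j|\le C|\alpha|\big((t\Phi)^{-1/2}+t/\Phi\big).
$$

The integral of the right side over $[t_*,t_n]$ is $O(\eta|\alpha|)$. So the assumed bound persists, and (3.10) follows. The last formula comes from $r=|1+w|/z$. ∎

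## §4. Results and Discussions

### 4.1 Number of equilibrium shapes

**Theorem 2.** *Consider a faucet with $a<a_*$, or the ceiling. For each large $P$ there is exactly one equilibrium. There are constants $K>0$ and $\psi$ such that its volume satisfies*

$$
\frac{d^j}{d\Phi^j}\big(V(P)-V_*\big)=\frac KP\cos\Big(\frac{3\pi P^2}{16}-\psi+\frac{j\pi}2\Big)+O(P^{-9/7}),\qquad j=0,1,2. \tag{4.1}
$$

*The number $\mathcal N(V)$ is infinite if and only if $V=V_*$. As $V\to V_*$ from either side,*

$$
\mathcal N(V)=\frac{3K^2}{16\,(V-V_*)^2}\Big(1+O(|V-V_*|^{2/7})\Big). \tag{4.2}
$$

*Proof.* Fix a large $z_0$. For $z\ge z_0$ we have $r<2/z_0$, so the drop does not reach the faucet there. For $z\le z_0$, Theorem 1 shows that the profile converges smoothly to the singular one. The latter crosses $r=a$ once and transversally, and it ends transversally at $\theta=\pi/2$. This proves uniqueness for large $P$.

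The end state is the image of $w(z_0^2/2)$ under a fixed local diffeomorphism. By (2.2), $\partial V/\partial z=-\pi r^2\ne0$ on both end sections, $r=a$ and $\theta=\pi/2$. The linear part of $V-V_*$ is therefore a nonzero real-linear function of $\alpha$. The chain rule and (3.10) give (4.1). In particular $\mathcal N(V_*)=\infty$.

By the cases $j=1,2$, the function $V(P)$ has exactly one critical point $P_l$ near $\Phi=\psi+l\pi$ for each large integer $l$, and no others at large $P$. The critical values are

$$
V_*+(-1)^l\,\frac K{P_l}\big(1+O(P_l^{-2/7})\big).
$$

Let $V\ne V_*$ be close to $V_*$, and put $\bar P=K/|V-V_*|$. Each monotone arc with $P_l\le\bar P(1-C\bar P^{-2/7})$ contains one equilibrium of volume $V$, apart from a bounded number of initial arcs. Arcs with $P_l\ge\bar P(1+C\bar P^{-2/7})$ contain none, and those in between contain at most one each. This gives the count (4.2) among drops with large $P$.

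It remains to consider bounded $P$. Small $P$ gives small volume, as follows.

- For the faucet, $z^2/2-\sin\theta$ is nonincreasing. So $P\le1$ implies $|z|\le P$ and $\sin\theta\ge1/2$, whence $V\le2\pi a^2P$.
- For the ceiling, $z/P$ tends to the Bessel function $J_0(r)$ as $P\to0$. So $r(s_1)$ stays bounded and $V\to0$.

Thus we may confine $P$ to a compact interval in $(0,\infty)$. The equilibria then form a compact semianalytic set of dimension at most one. Such a set consists of finitely many points and arcs, on each of which the volume is constant or strictly monotone. Apart from finitely many exceptional volumes, its contribution to $\mathcal N$ is uniformly bounded. This proves (4.2).

Finally we show that $\mathcal N(V)<\infty$ for every $V\ne V_*$. By (4.1), the set $S$ of equilibria of volume $V$ is compact. For the ceiling it is finite, because $V(P)$ is analytic and nonconstant.

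For the faucet, suppose that $S$ is infinite, and choose an accumulation point of $S$ with the least rim angle $\theta(\ell)$. Near it, $(P,s)\mapsto(r,z,\theta)$ parametrizes an analytic surface. Indeed, if the two partial derivatives were parallel at one point, they would be parallel along the whole profile, which fails near the bottom. By (2.2), the rim states of $S$ lie on the analytic curve

$$
r=a,\qquad z=(2\pi a\cos\theta-V)/\pi a^2 .
$$

This curve meets the surface in a set with an accumulation point, so it lies locally in the surface. Its nearby points with smaller $\theta$ have $\ell<s_1(P)$ and are again accumulation points of $S$. This is a contradiction. ∎

### 4.2 A thin faucet

The constants in Theorem 2 become explicit as $a\to0$. On the singular solution, at $r=a$,

$$
z=a^{-1}(1+O(a^4)),\qquad dV/dr=\pi r^2\cot\theta=\pi+O(a^2).
$$

A linear perturbation $d=J_t\alpha$ at fixed $z$ changes $r$ by $z^{-1}\mathrm{Re}\,d+O(a^3|d|)$, and changes $V$ by $O(a^3|d|)$. Moving back along the profile to $r=a$ gives a volume change $-\pi z^{-1}\mathrm{Re}\,d+O(a^3|d|)$. Hence

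$$
V_*=\pi a+O(a^5),\qquad K=\sqrt{\frac{8\pi}3}+O(a^2),\qquad \psi=\frac1{2a^2}+O(a^2)\pmod{2\pi}.
$$

The coefficient $3K^2/16$ in (4.2) therefore tends to $\pi/2$.

At $a=0.5$ the leading term is $V_*\approx1.57$. This is consistent with the special volume $V\approx1.5$ reported in [1].

### 4.3 Number of necks

**Theorem 3.** *As $P\to\infty$, the number of necks of either kind of drop is*

$$
\frac{3}{32}P^2-\frac{(3\pi)^{1/3}}{8\pi}P^{2/3}+o(P^{2/3}).
$$

*Proof.* Put $t_c=(\Phi/4)^{1/3}$ and fix a small $\varepsilon>0$. Choose $n$ with $\tau_n\asymp\Phi^{3/7}$ and $t_n$ in the range of Theorem 1. There are exactly $n=(\Phi-t_n)/2\pi+o(1)$ necks with $t\ge t_n$.

For $t_c/2\le t\le t_n$, Theorem 1 gives

$$
\mathrm{Im}\,w=-\sqrt{t/\Phi}\,\big[\sin(t-\Phi)-(t_c/t)^{3/2}+o(1)\big],\qquad
\mathrm{Re}\,w=-\sqrt{t/\Phi}\,\big[\cos(t-\Phi)+o(1)\big].
$$

The points where $\sin\theta=0$ are the zeros of $\mathrm{Im}\,w$. At each of them $\partial_t\,\mathrm{Im}\,w=\mathrm{Re}\,w$. For $t\ge(1+\varepsilon)t_c$, the cosine is bounded away from $0$ at these zeros. So there is exactly one zero between successive extrema of the sine, and hence one neck per period $2\pi$.

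For $C_\varepsilon\le t\le(1-\varepsilon)t_c$, Theorem 1 gives $|w-w_*|<\mathrm{Im}\,w_*$, so there is no neck. The remaining upper part has none either, since it converges to the singular solution.

For the intermediate zone, note that $p=r\sin\theta$ satisfies

$$
p_{\sigma\sigma}+p=c/z^3>0 .
$$

By Sturm comparison, an interval between zeros on which $p>0$ has $\sigma$-length greater than $\pi$. Every neck begins such an interval, so this zone has $O(\varepsilon t_c)$ necks. Letting $\varepsilon\to0$, the total is $(\Phi-t_c)/2\pi+o(t_c)$, as claimed. ∎

This gives a precise form to the observation in [1]. At $V=V_*$ there are equilibria with arbitrarily many necks. Each has only finitely many, and their limit has none.

### 4.4 Degree of instability

The Morse index of a drop on a faucet is the number of independent deformations, with fixed rim and volume, that lower the energy to second order. Non-axisymmetric deformations are included.

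**Theorem 4.** *For $a<a_*$, the Morse index is $\frac3{16}P^2+O(1)$ as $P\to\infty$.*

The proof is in Appendix A. Asymptotically, a long drop thus has two unstable modes per neck.

### 4.5 Further study

Our results concern statics only, and they do not address the stability of the shortest shape. The exponent $2/7$ in the error terms comes from the matching in §3.3, and we do not claim that it is optimal.

## Appendix A. Stability Analysis

For a normal deformation $f(s)\cos m\chi$ or $f(s)\sin m\chi$, where $\chi$ is the azimuth, the standard second variation is a positive multiple of

$$
Q_m=\int_0^\ell\Big(f'^2+\frac{m^2}{r^2}f^2-Wf^2\Big)r\,ds,\qquad W=\theta'^2+\frac{\cos^2\theta}{r^2}+\sin\theta ,
$$

with $f(\ell)=0$. A horizontal translation shows that $\cos\theta$ solves the Jacobi equation for $m=1$. It is positive on $(0,\ell]$, so $Q_m\ge0$ for all $m\ge1$.

The volume constraint changes the index by at most one. By Sturm's theorem, the index of $Q_0$ is the number of zeros in $(0,\ell)$ of the Jacobi field

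$$
f=\cos\theta\,\partial_Pr+\sin\theta\,\partial_Pz,\qquad f(0)=1 .
$$

Write $(f,rf')=\rho(\sin\omega,\cos\omega)$ with $\rho>0$ and $\omega(0)=\pi/2$. The angle $\omega$ crosses multiples of $\pi$ only upward. Hence $\omega>0$, and the index is $\omega(\ell)/\pi+O(1)$. Also, $\omega(\ell)$ is continuous in $P$ for large $P$.

Let $(\delta z,\delta\theta)$ be the derivative of the rim state with respect to $P$. At the rim,

$$
f=\sin\theta\,\delta z,\qquad f'=\delta\theta+\theta'\cos\theta\,\delta z .
$$

This linear map tends to an invertible one as $P\to\infty$, since $\sin\theta>0$ on the singular solution. By (3.10) with $j=1$, the vector $(f,rf')$ at the rim is a positive multiple of $R[e^{-i\Phi}]+o(1)$, where $R$ is a fixed invertible real-linear map.

Consequently $\omega(\ell)=\pm\Phi+O(1)$. The sign must be $+$ because $\omega>0$. The index is therefore $\Phi/\pi+O(1)$. ∎

## Appendix B. Estimates for One Oscillation

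We prove Lemma 1. The symbol $\delta$ denotes sufficiently small positive constants.

**(1) Regularity of the coefficients.** For $x\in[0,1]$ and $|\phi|\le\pi$, put $D_x=|1-xe^{i\phi}|$. It is nondecreasing in $|\phi|$ and comparable to $1-x+|\phi|$. It dominates $1-x$, $|\sin\phi|$ and $|x-\cos\phi|$.

For complex $k$ with $|k-x|\le0.9D_x$, both factors of $D^2=(1-ke^{i\phi})(1-ke^{-i\phi})$ have modulus comparable to $D_x$. So $c$ is holomorphic and bounded there. By Cauchy's estimate,

$$
|\partial_k^jc|\le CD_x^{-j}\qquad\text{for } |k-x|\le0.8D_x,\quad j=0,1,2 .
$$

Integrate in $\phi$ and use $A'=2kL$. On the disk $|k-x|\le0.8(1-x)$ we obtain

$$
|A'|\le C,\qquad |A''|\le C\log\frac2{1-x},\qquad |A'''|\le\frac C{1-x}. \tag{B.1}
$$

The same bounds hold for $G$ and $\log A$ wherever $A$ is bounded away from zero. In particular, their first derivatives are Hölder continuous with exponent $1/2$ on $[1/2,1]$.

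**(2) The map from a neck to the bulges.** Let $(k,t)$ be the initial values, and write the solution of (3.2) as $(ku,\ t-v)$. With $e=1-k\mu v$ and $c=c(ku,\phi)$,

$$
u_\phi=\frac{\mu(\cos\phi-ku)\,q}{2e},\qquad v_\phi=q=\frac c{1-\mu c\sin\phi/(2ue)},\qquad (u,v)(0)=(1,0). \tag{B.2}
$$

Allow complex parameters with $|k-x|\le\delta(1-x)$ and $|\mu|\le\delta$. Consider functions with $|u-1|\le D_x/10$ and $|v|\le C$. By step (1):

- the right side for $u$ is $O(\mu D_x)$, with $u$-derivative $O(\mu)$ and $v$-derivative $O(\mu D_x)$;
- the right side for $v$ is $O(1)$, with $u$-derivative $O(1/D_x)$ and $v$-derivative $O(\mu)$.

Picard iteration is therefore a contraction in the norm $\sup|u|/D_x+\lambda\sup|v|$, if first $\lambda$ and then $\delta$ are taken small. The solution is holomorphic in the parameters and bounded, uniformly in $x\in[0,1]$. For $k=1$ it coincides with the actual drop, which satisfies $|u-1|\le C\mu D_1$ by Gronwall's inequality.

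The system is invariant under $(\phi,\mu,v)\mapsto(-\phi,-\mu,-v)$. Expanding in $\mu$ gives

$$
u(\pm\pi)=1\mp\frac A{2k}\mu+b_1\mu^2+O(\mu^3),\qquad v(\pm\pi)=\pm L+b_2\mu+O(\mu^2), \tag{B.3}
$$

where $b_1$ and $b_2$ are bounded and independent of the sign. Taking $k=1$ proves (iii).

**(3) The case $k\le1/2$.** With $u,v$ evaluated at $\pm\pi$,

$$
g_\pm=\log\frac{e\,G(ku)}{u^2G(k)},\qquad h_\pm=\frac{G(ku)-G(k)}{k\mu}-vG(ku)\pm\pi .
$$

These are bounded holomorphic functions of $(k,\mu)$ near $[0,1/2]\times\{0\}$. Equations (3.3) and (B.3) give $g_\pm=O(\mu^2)$ and $h_\pm=O(\mu)$.

The symmetry gives $g_-(\mu)=g_+(-\mu)$ and $h_-(\mu)=-h_+(-\mu)$. So $g_+-g_-$ is divisible by $\mu^3$, and $h_+-h_-$ by $\mu^2$.

At $k=0$ we have $c=1$, and (B.2) says that $Z=-ue^{-i\phi}$ obeys $dZ/dv=-iZ-\mu/2$. This is a uniform rotation about $i\mu/2$. Hence $u(\pi)=u(-\pi)$ and $v(\pi)-v(-\pi)=2\pi$. Since $G(0)=1$ and $G'(0)=0$, both differences vanish at $k=0$.

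They are therefore divisible by $k\mu^3=\mu^2/t$ and by $k\mu^2=\mu/t$, respectively. In the variables $(k,\mu)$, the operators $k\partial_k$ and $t\partial_t$ become $k\partial_k-\mu\partial_\mu$ and $-\mu\partial_\mu$, which preserve divisibility. This proves (i) and (ii) in this case.

**(4) The case $k\ge1/2$.** Now $\mu\asymp1/t$. Insert (B.3) into

$$
g_\pm=\log(t_\pm/t)-\log A(k_\pm)+\log A(k),\qquad h_\pm=t_\pm G(k_\pm)-tG(k)\pm\pi .
$$

By (3.3), the term of order $t^{-1}$ in $g_\pm$ and the constant term in $h_\pm$ cancel. The Hölder continuity from step (1) then gives $g_\pm=O(t^{-3/2})$ and $h_\pm=O(t^{-1/2})$, which is (i).

For (ii), take a real point $(x,\bar t)$ with $\Lambda=1/(1-x)\le\bar t/2$. Allow complex values with $|k-x|\le\delta(1-x)$ and $|t-\bar t|\le\delta\bar t$.

If $x$ is near $1$, then $A/2k$ is near $4/3$, and (B.3) gives $|k_\pm-x|\le0.8(1-x)$. Otherwise $|k_\pm-x|\le2\delta(1-x)$, because $\bar t$ is large. In both cases $A$ is bounded away from zero on the relevant disk, and (B.1) applies.

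Taylor's formula to second order now gives

$$
g_\pm=\beta_1t^{-2}+O(\Lambda\bar t^{\,-3}),\qquad h_\pm=\beta_2t^{-1}+O(\Lambda\bar t^{\,-2}),
$$

where $\beta_1,\beta_2=O(\Lambda^{1/2})$ are independent of the sign. Subtraction proves the bounds on the differences. Since $\Lambda\le\bar t/2$, the bounds of (i) also hold on this complex polydisk. Cauchy's estimates give the derivative bounds. ∎
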